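\documentclass[10pt]{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}\def\F{{\mathcal F}}\def\cP{{\mathcal P}}\def\G{{\mathcal G}}
\def\Hom{\operatorname{Hom}}\def\RHom{\operatorname{RHom}}
\def\Aut{\operatorname{Aut}}\def\Pic{\operatorname{Pic}}
\def\Alb{\operatorname{Alb}}\def\alb{\operatorname{alb}}
\def\supp{\operatorname{supp}}\def\ch{\operatorname{ch}}
\def\dv{\operatorname{div}}\def\id{\operatorname{id}}
\def\wh{\widehat}\def\wt{\widetilde}
\def\no#1{\par\medskip\noindent{\bf #1}\ }
\def\pr{\par\smallskip\noindent{\sc Proof. }}

\title{Categorical entropy for abelian varieties and varieties with finite Albanese morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction.}

\no{0.1.}
We prove the conjecture of Kikuta and Takahashi on categorical entropy for all complex abelian varieties, and for all smooth projective varieties which are finite over an abelian variety.

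Let $X$ be a smooth complex projective variety, $D(X)$ its bounded derived category of coherent sheaves, and $G$ a split generator of $D(X)$. The {\it entropy} of an autoequivalence $\Phi$, introduced by Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK}, is the function of $t\in\R$ given by
$$h_t(\Phi)=\lim_{n\to\infty}\frac1n\log\sum_i\dim\Hom(G,\Phi^nG[i])\,e^{-it}.$$
Denote by $\Phi^N$ and $\Phi^H$ the operators induced by $\Phi$ on the numerical Grothendieck group $N(X)$ and on $H^*(X,\Q)$, and by $\rho$ the spectral radius. By analogy with the theorem of Gromov and Yomdin, the conjecture (\cite{KT}, \cite{KST}) predicts that $h_0(\Phi)$ is the logarithm of the spectral radius of these operators.

Assume that the Albanese morphism of $X$ is finite (it need not be surjective). Then
$$R_X:=\Aut^0(X)\times\Pic^0(X)$$
is an abelian variety, and $\Phi$ induces an automorphism $f_\Phi$ of it (2.1). Put
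$$m(\Phi):=\prod_{|\lambda|>1}|\lambda|,$$
where $\lambda$ runs over the eigenvalues of $f_\Phi$ on $H_1(R_X,\C)$, counted with multiplicity. Thus $\log m(\Phi)$ is the topological entropy of $f_\Phi$.

\no{0.1.1 Theorem.} {\it Let $X$ be a smooth complex projective variety with finite Albanese morphism, and let $\Phi$ be an autoequivalence of $D(X)$.

a) We have
$$h_0(\Phi)=\log\rho(\Phi^N)=\log\rho(\Phi^H)=\tfrac12\log m(\Phi).$$

b) For all $t$ we have $h_t(\Phi)=h_0(\Phi)+\tau(\Phi)\,t$, where $\tau:\Aut D(X)\to\R$ is a homogeneous quasimorphism.}

\no{0.2.} Here are some complements to this theorem.

\smallskip\noindent
1. For an abelian variety the equality comes from an estimate which is uniform on the whole group. The total dimension of $\Hom^*(G,\Phi G)$ and the norms of $\Phi^N$ and $\Phi^H$ agree up to factors bounded independently of $\Phi$ (3.4). This also determines the polynomial entropy of \cite{FFO} (3.4.1).

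\smallskip\noindent
2. The number $e^{h_0(\Phi)}$ is an algebraic integer, and for fixed $X$ the values of $h_0$ form a discrete subset of $\R$ (6.3). The question of algebraicity was raised in \cite{DHKK}.

\smallskip\noindent
3. The variety $X$ has an \'etale cover $A\times Y$, where $A$ is abelian and $K_Y$ is ample (4.1). The elements of a subgroup of finite index in $\Aut D(X)$ lift to this cover, and we describe the lifts explicitly (5.3, 6.1).

\smallskip\noindent
4. One cannot replace ``finite'' by ``generically finite''. By a theorem of Mattei \cite{Ma} the conjecture fails for every surface which contains a $(-2)$-curve, and one obtains such a surface by blowing up an abelian surface twice.

\no{0.3.} The conjecture was known for curves \cite{Ki}, for varieties with ample canonical or anticanonical bundle \cite{KT}, and for orbifold projective lines \cite{KST}. The last paper also proves the inequality $h_0(\Phi)\ge\log\rho(\Phi^N)$ in general. The closest result to ours is due to Yoshioka \cite{Yo}, who proved the conjecture for abelian surfaces and for simple abelian varieties. Bielliptic surfaces are treated in \cite{Ys}. On the other hand, Fan \cite{Fa} and Ouchi \cite{Ou} showed that the conjecture fails for some Calabi--Yau hypersurfaces and for K3 surfaces, so the problem is to find the varieties for which it holds.

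The number $\tau(\Phi)$ is the shifting number of Fan and Filip \cite{FF}. They showed that it is a quasimorphism for elliptic curves and abelian surfaces, among other cases.

\no{0.4.} For an abelian variety we use, as Yoshioka does, that Ext groups between semihomogeneous sheaves in general position lie in a single degree. This fact goes back to Mukai and was developed by Polishchuk \cite{Po}. The new observation is that a {\it finite} list of generators suffices to achieve general position for all $\Phi$ at once. The spectral radius is then computed from the spinor description of $\Phi^H$ given by Golyshev, Lunts and Orlov \cite{GLO}.

For general $X$ we show that $f_\Phi$ preserves a quadratic form, which comes from an action of a Clifford algebra on $H^*(X,\Q)$. It follows that, up to a line bundle, the lift of a power of $\Phi$ to $A\times Y$ is a base change of an autoequivalence of the abelian variety $A\times\Alb(Y)$. Here the use of $f_\Phi$ follows \cite{PS} and \cite{LP}, the use of the canonical ring follows \cite{To}, and the use of $\Pic^0$-invariant objects follows \cite{FLZ}.

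\no{0.5.} Section 1 collects the estimates for Ext groups which hold on any variety. In section 2 we recall the automorphism $f_\Phi$ and prove that it is an isometry. Abelian varieties are treated in section 3. In section 4 we construct the cover $A\times Y$, and in section 5 we study its autoequivalences. Theorem 0.1.1 is proved in section 6.

\section{Some preliminaries on generators and entropy.}

\no{1.1.} Unless stated otherwise, varieties are smooth, connected and projective over $\C$. All functors are derived. By Orlov's theorem an equivalence is a Fourier--Mukai functor with a unique kernel (\cite{Hu}, 5.14). For any Fourier--Mukai functor, the cohomology sheaves of the kernel depend only on the functor \cite{CS}. Hence so does the induced map on cohomology.

An object $G$ is a {\it generator} if every object of $D(X)$ is obtained from it by finitely many shifts, cones and passages to direct summands. If $H$ is very ample and $d=\dim X$, then $H^k\oplus H^{k+1}\oplus\dots\oplus H^{k+d}$ is a generator for every $k$ (\cite{Or2}, Theorem 4). So, given a finite morphism $j:X\to X'$, we can choose a generator $G'$ on $X'$ which is a vector bundle and such that $j^*G'$ is a generator. Duals and external products of generators are generators \cite{BV}.

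\no{1.2.} Put $\hom^i(E,F)=\dim\Hom(E,F[i])$ and
$$\delta_t(E,F)=\sum_i\hom^i(E,F)e^{-it},\qquad \delta=\delta_0,\qquad |\Phi|_t=\delta_t(G,\Phi G).$$
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the autoequivalence involved, and $a\asymp b$ if $a\lesssim b\lesssim a$.

The function $\delta_t$ is subadditive on triangles in each variable. Hence for a fixed object $E$ there is a constant $C$ such that
\begin{equation}\label{gen}
\delta_t(E,F)\le C\delta_t(G,F),\qquad \delta_t(F,\Phi E)\le C\delta_t(F,\Phi G)
\end{equation}
for all $F$ and $\Phi$. In particular $|\Phi|_t\asymp\delta_t(G_1,\Phi G_2)$ for any two generators $G_1,G_2$. The limit $h_t(\Phi)=\lim\frac1n\log|\Phi^n|_t$ exists (\cite{DHKK}, section 2), and $h_t(\Phi^k)=k\,h_t(\Phi)$ for $k\ge1$.

\no{1.2.1 Lemma.} {\it There are constants $C,c$ such that for all $E,F$ and $i$
$$\hom^i(E,F)\le C\sum_{|k+l-i|\le c}\hom^k(E,G)\hom^l(G,F).$$}

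\pr For $K\in D(X\times X)$ let $\Phi_K$ be the functor with kernel $K$. The exact functor $K\mapsto\RHom(E,\Phi_KF)$ takes $\O_\Delta$ to $\RHom(E,F)$, and it takes $G^\vee\boxtimes G$ to $\RHom(E,G)\otimes\RHom(G,F)$. It remains to build $\O_\Delta$ from the generator $G^\vee\boxtimes G$. $\Box$

\no{1.2.2 Lemma.} (cf. \cite{KST}) {\it We have $\|\Phi^N\|\lesssim|\Phi|_0$ and $\|\Phi^N\|\lesssim\|\Phi^H\|$. Hence $\log\rho(\Phi^N)\le h_0(\Phi)$ and $\rho(\Phi^N)\le\rho(\Phi^H)$.}

\pr Choose objects $E_a$ whose classes form a basis of $N(X)$. The Euler form on $N(X)$ is nondegenerate, so $\|\Phi^N\|\asymp\max|\chi(E_a,\Phi E_b)|$. These numbers are $\lesssim|\Phi|_0$ by (\ref{gen}). By the Riemann--Roch theorem they are fixed linear functions of $\Phi^H$. $\Box$

\no{1.3.} Let $I(\Phi)$ be the smallest interval containing all $i$ with $\hom^{-i}(G,\Phi G)\ne0$. Recall that a function $s$ on a group is a {\it quasimorphism} if $|s(\Phi\Psi)-s(\Phi)-s(\Psi)|$ is bounded. In this case the limit $\lim s(\Phi^n)/n$ exists, and it is a homogeneous quasimorphism.

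\no{1.3.1 Lemma.} {\it Suppose that the length of $I(\Phi)$ is bounded on a subgroup of finite index in $\Aut D(X)$. Then the assertion 0.1.1 b) holds for $X$.}

\pr Apply Lemma 1.2.1 to $E=\Phi^{-1}G$ and $F=\Psi G$. We get
$$I(\Phi\Psi)\subset I(\Phi)+I(\Psi)+[-c,c].$$
Using coset representatives we see that the length of $I(\Phi)$ is bounded on the whole group. The same inclusion now shows that $s(\Phi):=\max I(\Phi)$ is a quasimorphism. For fixed $t$ we have $|\Phi|_t\asymp e^{ts(\Phi)}|\Phi|_0$. So we can take $\tau(\Phi)=\lim s(\Phi^n)/n$. $\Box$

\section{The group $R_X$ and the Clifford action on cohomology.}

\no{2.1.} In this section the morphism $\alb:X\to\Alb(X)$ is assumed to be finite. The group $\Aut^0(X)$ acts on $\Alb(X)$ by translations, through a homomorphism
$$u:\Aut^0(X)\longrightarrow\Alb(X).$$
The identity component of $\ker u$ preserves the finite fibres of $\alb$, so it is trivial. Hence $u$ has finite kernel and $\Aut^0(X)$ is an abelian variety. We write it additively, and denote by $t_a$ the automorphism of $X$ given by $a$.

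For $\alpha\in\Pic^0(X)$ let $P_\alpha$ be the corresponding line bundle. The group $R_X$ embeds in $\Aut D(X)$ by
$$z=(a,\alpha)\mapsto T_z,\qquad T_z(E)=t_a^*E\otimes P_\alpha .$$

\no{2.1.1 Theorem.} (\cite{Ro}, 4.18) {\it For every $\Phi\in\Aut D(X)$ there is an automorphism $f_\Phi$ of the algebraic group $R_X$ such that $\Phi T_z\Phi^{-1}\cong T_{f_\Phi(z)}$ for all $z$.}

\no{2.1.2 Lemma.} {\it If $f_\Phi$ preserves the subgroup $\Pic^0(X)$, then $\Phi\cong\varphi^*(\cdot)\otimes L[k]$ for an automorphism $\varphi$ of $X$, a line bundle $L$ and an integer $k$.}

\pr Let $F$ be a cohomology sheaf of $\Phi(\O_x)$. By assumption $F\otimes P_\alpha\cong F$ for all $\alpha$. Suppose that $\supp F$ contains an irreducible curve, and let $\nu:C\to X$ be its normalization. The underived pull-back of $F$ to $C$, taken modulo torsion, is a vector bundle of some rank $r>0$. Taking its determinant we find that $\nu^*P_\alpha^{\,r}$ is trivial for all $\alpha$. Thus $\Pic^0(X)\to\Pic^0(C)$ is zero. This means that $\alb$ contracts the curve, which is impossible.

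So $\Phi(\O_x)$ has finite support. It has no negative self-extensions and only scalar endomorphisms, hence it is a shifted skyscraper sheaf of a point (\cite{Hu}, 4.5). The lemma follows from \cite{Hu}, 6.14 and 5.23. $\Box$

\no{2.2.} Let $\mu:\Aut^0(X)\times X\to X$ be the action, and let $\cP$ be the normalized Poincar\'e bundle on $\Pic^0(X)\times X$. Choose bases $v_k$ of $H_1(\Aut^0(X),\Q)$ and $w_l$ of $H_1(\Pic^0(X),\Q)$. Define $\iota_v$ and $\xi(w)$, linearly in $v$ and $w$, by the K\"unneth decompositions
$$\mu^*x=1\otimes x+\sum v_k^*\otimes\iota_{v_k}x+\dots,\qquad c_1(\cP)=\sum w_l^*\otimes\xi(w_l).$$
Since $\mu^*$ is a ring homomorphism, $\iota_v$ is a derivation of $H^*(X,\Q)$ of degree $-1$. Since the Pontryagin algebra of a torus is an exterior algebra, $\iota_v^2=0$. For $(v,w)\in H_1(R_X,\Q)$ put
$$c(v,w)=\iota_v+\xi(w)\cup(\cdot),\qquad q_X(v,w)=\iota_v\xi(w)\in\Q .$$
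Then
$$c(v,w)^2=q_X(v,w)\cdot\id ,$$
so the Clifford algebra of $q_X$ acts on $H^*(X,\Q)$. The form $q_X$ may be degenerate. For a product we have $q_{X\times X'}=q_X\oplus q_{X'}$.

For an abelian variety $A$ we have $R_A=A\times\wh A$, and up to sign $q_A$ is the natural pairing of $H_1(A)$ with $H_1(\wh A)=H^1(A)$. In this case we recover the Clifford action of \cite{GLO}.

\no{2.2.1 Lemma.} {\it Let $E\in D(X)$, and let $Z\subset R_X$ be an abelian subvariety such that $T_zE\cong E$ for all $z\in Z$. Then $c(e)\ch(E)=0$ for all $e\in H_1(Z,\Q)$. In particular, if $\ch(E)\ne0$, then $q_X$ vanishes on $H_1(Z,\Q)$.}

\pr The cohomology sheaves of $E$ satisfy the same assumption, so we may suppose that $E$ is a sheaf. On $Z\times X$ consider the constant family $\mathcal E_0$ with fibre $E$, and the family $\mathcal E_1=\mu^*E\otimes\cP$ with fibres $T_zE$. Both are flat over $Z$. The scheme $\operatorname{Isom}(\mathcal E_0,\mathcal E_1)$ is of finite type over $Z$, and by assumption it maps onto $Z$. Hence there is a smooth connected quasi-projective $S$ with a dominant morphism $S\to Z$ over which the two families become isomorphic.

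The image of $\pi_1(S)$ has finite index in $\pi_1(Z)$, so $H^1(Z,\Q)\to H^1(S,\Q)$ is injective. Therefore $\ch(\mathcal E_0)$ and $\ch(\mathcal E_1)$ have the same component in $H^1(Z)\otimes H^*(X)$. For $\mathcal E_0$ this component is zero. For $\mathcal E_1$ it is the map $e\mapsto c(e)\ch(E)$. The last assertion follows by applying $c(e)$ once more. $\Box$

\no{2.2.2 Proposition.} {\it The automorphism $f_\Phi$ preserves the form $q_X$.}

\pr Let $K$ be the kernel of $\Phi$, and let $z=(a,\alpha)$. The functor $\Phi T_z$ has kernel $T_{((-a,\alpha),0)}K$, and the functor $T_{f_\Phi(z)}\Phi$ has kernel $T_{(0,f_\Phi(z))}K$. These kernels are isomorphic. So $K$ is invariant under the abelian subvariety
$$\{((a,-\alpha),\,f_\Phi(a,\alpha))\}\subset R_X\times R_X=R_{X\times X}.$$
Since $\Phi^H$ is invertible, $\ch(K)\neq0$. Lemma 2.2.1 for $X\times X$ gives
$$q_X(v,-w)+q_X(f_\Phi(v,w))=0,$$
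and $q_X(v,-w)=-q_X(v,w)$. $\Box$

\section{Autoequivalences of an abelian variety.}

\no{3.1.} Let $A$ be an abelian variety of dimension $g$. We need the following known results.

\no{3.1.1 Theorem.} {\it

a) {\rm (\cite{Or1}; \cite{Hu}, 9.53)} The kernel of every autoequivalence of $D(A)$ is a shifted sheaf.

b) {\rm (\cite{Or1}; \cite{GLO}, 4.3.2, 4.3.3)} Every automorphism of $A\times\wh A$ which preserves $q_A$ is equal to $f_\Phi$ for some $\Phi\in\Aut D(A)$.

c) {\rm (\cite{GLO}, 4.3.7)} The operator $\Phi^H$ is the action, in the spinor representation $H^*(A,\Q)$, of an element of the spin group of $q_A$ lying over $f_\Phi$.}

\no{3.1.2 Corollary.} {\it We have $\rho(\Phi^H)=m(\Phi)^{1/2}$.}

\pr The semisimple part of this element lies in a maximal torus of the complex spin group. The weights of the vector representation are $\pm\varepsilon_1,\dots,\pm\varepsilon_{2g}$, and those of the spinor representation are all the sums $\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_{2g})$. So if $f_\Phi$ has eigenvalues $\lambda_k^{\pm1}$ with $|\lambda_k|\ge1$, then $\rho(\Phi^H)=\prod|\lambda_k|^{1/2}$. $\Box$

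\no{3.2.} For a line bundle $L$ on $A$ let $\phi_L:A\to\wh A$ be the homomorphism $a\mapsto t_a^*L\otimes L^{-1}$. The stabilizer of $L$ in $A\times\wh A$ is
$$Z_L=\{(a,-\phi_L(a))\}.$$
Hence the stabilizer of $\Phi L$ is $f_\Phi(Z_L)$. It is an abelian subvariety of dimension $g$, and it is $q_A$-isotropic by Lemma 2.2.1.

\no{3.2.1 Definition.} {\it A line bundle $L'$ is {\sf transversal} to $\Phi L$ if the group $Z_{L'}\cap f_\Phi(Z_L)$ is finite.}

\no{3.2.2 Lemma.} {\it Let $H$ be ample. For any $\Phi$ and $L$ there are at most $g$ integers $k$ such that $H^k$ is not transversal to $\Phi L$.}

\pr Put $Z=f_\Phi(Z_L)$, and let $p_1:Z\to A$ and $p_2:Z\to\wh A$ be the projections. Then $Z\cap Z_{H^k}$ is the kernel of $p_2+k\phi_Hp_1$. Choose bases of the complex tangent spaces of $Z$ and $\wh A$. The determinant of the differential of this map is a polynomial in $k$ of degree at most $g$. It suffices to show that this polynomial does not vanish at $k=\sqrt{-1}$.

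Identify the tangent spaces with $H_1(\cdot,\R)$, and denote the complex structure by $J$. Let $x\in H_1(Z,\R)$ satisfy $p_2x+\phi_H(Jp_1x)=0$. Then $x=(v,-\phi_H(Jv))$ with $v=p_1x$. As $Z$ is isotropic,
$$0=q_A(x)=\pm c_1(H)(Jv,v).$$
The form on the right is definite because $H$ is ample. So $v=0$, and $x=0$. $\Box$

\no{3.3 Lemma.} (cf. \cite{Po}) {\it If $L'$ is transversal to $\Phi L$, then $\Hom^*(L',\Phi L)$ is concentrated in one degree. Thus $\delta(L',\Phi L)=|\chi(L',\Phi L)|$.}

\pr Let $\F:D(A)\to D(\wh A)$ be Mukai's equivalence \cite{Mu}. Put $E=L'^{-1}\otimes\Phi L$ and $F=\F(E)$. The derived fibre of $F$ at the origin is $\RHom(L',\Phi L)$. So it is enough to show that $F$ is a shifted vector bundle.

Since $\F(\O_A)=\O_0[-g]$, we have $F=\Xi(\O_0)$ for some $\Xi\in\Aut D(\wh A)$. By 3.1.1 a) and generic flatness, $\Xi(\O_y)$ is a shifted sheaf for some point $y$. The sheaf $\O_0$ is a translate of $\O_y$, so by Theorem 2.1.1 the object $F$ is a shifted sheaf too.

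By transversality, for each $\beta\in\wh A$ there is a point $(a,\alpha)\in f_\Phi(Z_L)$ with $\alpha+\phi_{L'}(a)=\beta$. For this point $t_a^*E\otimes P_\beta\cong E$. The functor $\F$ exchanges translations and tensor products with elements of $\Pic^0$. Hence $t_\beta^*F$ differs from $F$ by a line bundle. So the nonempty open set where our sheaf is locally free is invariant under all translations, and it is the whole of $\wh A$. $\Box$

\no{3.4 Theorem.} {\it Let $A$ be an abelian variety. Then, uniformly for $\Phi\in\Aut D(A)$,
$$|\Phi|_0\asymp\|\Phi^N\|\asymp\|\Phi^H\|.$$}

\pr Fix a very ample $H$ and consider the generators
$$G_r=\bigoplus_{k=r(g+1)}^{r(g+1)+g}H^k,\qquad r=0,1,\dots,g(g+1).$$
Take $G=G_0$. By Lemma 3.2.2 there are at most $g(g+1)$ integers $k$ for which $H^k$ fails to be transversal to one of $\Phi\O,\Phi H,\dots,\Phi H^g$. No two of the $G_r$ have a common summand. So for some $r$, depending on $\Phi$, every summand of $G_r$ is transversal to every summand of $\Phi G$. Lemma 3.3 gives
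$$|\Phi|_0\lesssim\delta(G_r,\Phi G)=\sum_{k,l}|\chi(H^k,\Phi H^l)|\lesssim\|\Phi^N\|.$$
The constants do not depend on $\Phi$, because there are only finitely many $r$.

By Lemma 1.2.2, $\|\Phi^N\|\lesssim\|\Phi^H\|$. It remains to prove that $\|\Phi^H\|\lesssim|\Phi|_0$. The operator $\Phi^H$ depends linearly on $\ch(K)$, where $K$ is the kernel of $\Phi$. Numerical and homological equivalence coincide on $A\times A$ \cite{Li}. So there are finitely many fixed objects $K_b\in D(A\times A)$ such that $\|\ch(K)\|\asymp\max_b|\chi(K_b,K)|$. Applying (\ref{gen}) on $A\times A$ we get
$$|\chi(K_b,K)|\le\delta(K_b,K)\lesssim\delta(G^\vee\boxtimes G,K)=\delta(G,\Phi G).\qquad\Box$$

\no{3.4.1 Corollary.} {\it The assertion 0.1.1 a) holds for $A$. More precisely, put $\rho=m(\Phi)^{1/2}$, and let $d+1$ be the largest size of a Jordan block of $\Phi^H$ with an eigenvalue of absolute value $\rho$. Then the ratio
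$$\frac{\sum_i\hom^i(G,\Phi^nG)}{n^d\rho^n},\qquad n\ge1,$$
lies between two positive constants. The operator $\Phi^N$ gives the same number $d$.}

\pr Apply the theorem to the powers of $\Phi$ and use Corollary 3.1.2. $\Box$

\no{3.4.2 Example.} Let $A$ be principally polarized, and identify $\wh A$ with $A$. Let $L$ be any line bundle, and let $s_1,\dots,s_g\in\R$ be the eigenvalues of $\phi_L$ on the tangent space. Take $\Phi=\F\circ(\otimes L)$. Up to a common sign, the eigenvalues of $f_\Phi$ are the roots of the polynomials $\lambda^2-s_k\lambda+1$, each taken twice. Therefore
$$h_0(\Phi)=\sum_{|s_k|>2}\operatorname{arccosh}(|s_k|/2).$$

\section{Varieties with finite Albanese morphism.}

We need a slightly more precise form of Kawamata's structure theorem. The latter (\cite{Ka}, Theorem 13) says that a variety $Y$ which is finite over an abelian variety has a finite \'etale cover $B\times Y'$, where $B$ is an abelian variety of dimension $\dim Y-\kappa(Y)$.

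\no{4.1 Proposition.} {\it Let $X$ have finite Albanese morphism, and put $A=\Aut^0(X)$. There is a smooth connected subvariety $Y\subset X$, possibly a point, with the following properties.

a) The map $\pi:A\times Y\to X$, $\pi(a,y)=t_a(y)$, is an \'etale Galois cover. Its group is a finite subgroup $\Gamma\subset A$, which acts by $(a,y)\mapsto(a-\gamma,t_\gamma y)$.

b) The map $\pi$ is a composition of cyclic covers $X_{k+1}\to X_k$, each of which is defined by a torsion point of $\Pic^0(X_k)$.

c) The Albanese morphism of $Y$ is finite, and $K_Y$ is ample.}

\pr a) The homomorphism $u:A\to\Alb(X)$ has finite kernel (2.1). Choose $r:\Alb(X)\to A$ such that $ru$ is multiplication by some $N>0$, and put $\psi=r\circ\alb$. Then $\psi(t_ax)=Na+\psi(x)$, so $\psi$ is smooth and surjective. The map
$$A\times\psi^{-1}(0)\longrightarrow X,\qquad(a,y)\mapsto t_a(y),$$
is the base change of $[N]:A\to A$ along $\psi$. Take for $Y$ a connected component of $\psi^{-1}(0)$, and for $\Gamma$ its stabilizer in $A[N]$.

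b) The sheaf $\pi_*\O$ is a direct summand of $\psi^*[N]_*\O_A$. Hence the line bundles attached to the characters of $\Gamma$ lie in $\Pic^0(X)$. Choose a chain of subgroups of $\Gamma$ with cyclic quotients. A character of a subgroup extends to $\Gamma$, so each step of the resulting tower is defined by the pull-back of one of these bundles.

c) The map $Y\to\Alb(X)$ is finite, and this gives the first claim. Take a cover $B\times Y'\to Y$ as in Kawamata's theorem. Then $A\times B\times Y'$ is a finite \'etale cover of $X$. By the rigidity lemma its map to $\Alb(X)$ is the sum of a homomorphism $u':A\times B\to\Alb(X)$ and a map from $Y'$. The kernel of $u'$ is finite.

Consider the injective map of sheaves $T_X\to T_0\Alb(X)\otimes\O_X$. A constant section tangent to $u'(A\times B)$ lies in its image after pull-back to our \'etale cover, and therefore already on $X$. Thus
$$\dim A=h^0(T_X)\ge\dim A+\dim B.$$
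So $B=0$, and $K_Y$ is big. Write $K_Y\sim_\Q H+D$, where the $\Q$-divisors $H$ and $D$ are ample and effective respectively. The pair $(Y,\epsilon D)$ is klt for small rational $\epsilon>0$. As $Y$ contains no rational curves, $K_Y+\epsilon D$ is nef by the cone theorem. Hence $(1+\epsilon)K_Y\sim_\Q(K_Y+\epsilon D)+\epsilon H$ is ample. $\Box$

\no{4.2.} Let $\pi:X'\to X$ be a finite \'etale cover. An autoequivalence $\wt\Phi$ of $D(X')$ is called a {\it lift} of $\Phi\in\Aut D(X)$ if
$$\wt\Phi\,\pi^*\cong\pi^*\Phi,\qquad\pi_*\wt\Phi\cong\Phi\,\pi_*.$$
The pairs $(\Phi,\wt\Phi)$ form a group. The next theorem extends a result of Bridgeland and Maciocia on canonical covers.

\no{4.2.1 Theorem.} (\cite{LP}, Theorem 10) {\it Let $X'\to X$ be the cyclic cover defined by a torsion point $\alpha\in\Pic^0(X)$. If $f_\Phi(0,\alpha)=(0,\alpha)$, then $\Phi$ has a lift to $X'$.}

\section{Autoequivalences of $A\times Y$.}

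\no{5.1.} In this section $A$ is an abelian variety, and $Y$ is a variety with finite Albanese morphism and ample canonical bundle. Put $W=A\times Y$ and let $p:W\to Y$ be the projection. The group $\Aut(Y)$ is finite, so
$$R_W=(A\times\wh A)\times\Pic^0(Y),\qquad q_W=q_A\oplus0 .$$

\no{5.1.1 Definition.} {\it An autoequivalence $\Phi$ of $D(W)$ is {\sf vertical} if $p(\supp E)=\{y\}$ implies $p(\supp\Phi E)=\{y\}$, for all $E\in D(W)$ and $y\in Y$.}

\no{5.1.2 Lemma.} {\it

a) The vertical autoequivalences form a subgroup of finite index in $\Aut D(W)$.

b) A vertical autoequivalence commutes with $\otimes\,p^*M$ for every $M\in\Pic(Y)$.}

\pr Suppose that $\Phi\circ(\otimes p^*M)\circ\Phi^{-1}\cong\otimes p^*M'$ for some $M,M'\in\Pic(Y)$. We have $H^0(Y,M)=\Hom(\O_\Delta,\Delta_*p^*M)$. So conjugation of kernels gives an isomorphism $s\mapsto s'$ from $H^0(Y,M)$ to $H^0(Y,M')$. By construction $\Phi$ takes the cone of $s:E\to E\otimes p^*M$ to the cone of $s':\Phi E\to\Phi E\otimes p^*M'$. Hence
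\begin{equation}\label{supp}
\dv(s)\cap p(\supp E)=\emptyset\iff\dv(s')\cap p(\supp\Phi E)=\emptyset .
\end{equation}

a) Every $\Phi$ commutes with the Serre functor, and $K_W=p^*K_Y$. So we may take $M=M'=K_Y^k$. The maps $s\mapsto s'$ then form a graded automorphism of the canonical ring (\cite{Hu}, 6.1). Since $K_Y$ is ample, there is $\sigma\in\Aut(Y)$ such that $\dv(s')=\sigma(\dv(s))$ for all $s$.

Let $p(\supp E)=\{y\}$ and $y'\ne\sigma(y)$. Choose $s$ which vanishes at $\sigma^{-1}(y')$ but not at $y$. Then (\ref{supp}) shows that $y'\notin p(\supp\Phi E)$. Thus $p(\supp\Phi E)=\{\sigma(y)\}$. This property determines $\sigma$. So $\Phi\mapsto\sigma$ is a homomorphism to the finite group $\Aut(Y)$, and its kernel consists of the vertical autoequivalences.

b) Let $\Phi$ be vertical, and put $\Theta=\Phi\circ(\otimes p^*M)\circ\Phi^{-1}$. If $E$ is supported on one fibre of $p$, then $E\otimes p^*M\cong E$, because $p^*M$ is trivial near this fibre. Hence $\Theta E\cong E$ for all such $E$. Taking $E=\O_x$ we see that $\Theta$ is the tensor product with a line bundle (\cite{Hu}, 5.23). Taking $E=\O_{A\times y}$ we see that this bundle is trivial on the fibres, so it has the form $p^*M'$. We obtain an automorphism $M\mapsto M'$ of the group $\Pic(Y)$.

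Let $D$ be a prime divisor on $Y$, and let $s$ be the corresponding section of $\O(D)$. By (\ref{supp}) with $E=\O_x$, the divisor of $s'$ has support $D$. So $\O(D)'=\O(kD)$ with $k\ge1$. In the same way $\Phi^{-1}$ takes $\O(D)$ to $\O(lD)$ with $l\ge1$. Then $klD\sim D$, whence $k=1$. Since the bundles $\O(D)$ generate $\Pic(Y)$, we have $M'=M$ for all $M$. $\Box$

\no{5.2.} Let $S$ be any variety. We define two kinds of autoequivalences of $D(A\times S)$.

For $\Psi\in\Aut D(A)$ with kernel $K$, let $\Psi_S$ be the autoequivalence with kernel $K\boxtimes\O_{\Delta_S}$. In terms of the projections of $A\times A\times S$,
$$\Psi_S(E)=p_{23*}(p_{12}^*K\otimes p_{13}^*E).$$
For a morphism $\zeta=(\zeta_1,\zeta_2):S\to A\times\wh A$ put
$$T_\zeta(E)=t_{\zeta_1}^*E\otimes(\id\times\zeta_2)^*\cP,\qquad t_{\zeta_1}(a,y)=(a+\zeta_1(y),y).$$
Here $\cP$ is the Poincar\'e bundle on $A\times\wh A$. By flat base change and the projection formula, both constructions are compatible with pull-back and push-forward along morphisms $S'\to S$.

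\no{5.2.1 Lemma.} {\it Let $\Phi=(\otimes p^*M)\circ T_\zeta\circ\Psi_S$, where $M\in\Pic(S)$. Then $\rho(\Phi^H)=\rho(\Psi^H)$.}

\pr Filter $H^*(A\times S)$ by the subspaces $H^*(A)\otimes H^{\ge k}(S)$. We have $\Psi_S^H=\Psi^H\otimes\id$. The ring automorphism $t_{\zeta_1}^*$ fixes $H^*(S)$ and sends $x\in H^1(A)$ to $x+\zeta_1^*x$. The first Chern classes of $p^*M$ and $(\id\times\zeta_2)^*\cP$ lie in $H^*(A)\otimes H^{\ge1}(S)$. So $\Phi^H$ preserves the filtration and acts on the graded pieces as $\Psi^H\otimes\id$. $\Box$

\no{5.3 Theorem.} {\it Every vertical autoequivalence of $D(W)$ has the form
$$\Phi\cong(\otimes p^*M)\circ T_\zeta\circ\Psi_Y$$
with $M\in\Pic(Y)$, $\zeta:Y\to A\times\wh A$ and $\Psi\in\Aut D(A)$. The automorphism $f_\Phi$ is the identity on $\Pic^0(Y)$, and it induces $f_\Psi$ on the quotient $A\times\wh A$. The kernel of $\Phi$ is a shifted sheaf.}

\pr By Lemma 5.1.2 b), $f_\Phi$ is the identity on $\Pic^0(Y)$. By Proposition 2.2.2 the induced automorphism of $A\times\wh A$ preserves $q_A$. So by 3.1.1 b) it is equal to $f_\Psi$ for some $\Psi$.

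The functor $\Psi_Y$ is vertical and acts on $R_W$ as $f_\Psi\times\id$. Hence $\Theta=\Phi\Psi_Y^{-1}$ is vertical, and $f_\Theta$ is the identity both on $\Pic^0(Y)$ and modulo $\Pic^0(Y)$. In particular $f_\Theta$ preserves $\Pic^0(W)=\wh A\times\Pic^0(Y)$. By Lemma 2.1.2, after replacing $\Psi$ by a shift, we have $\Theta\cong\varphi^*(\cdot)\otimes L$.

As $\Theta$ is vertical, $\varphi$ preserves each fibre of $p$. For $a\in A$ we have $\Theta\, t_a^*\cong(\otimes p^*P_\beta)\,t_a^*\,\Theta$ with some $\beta\in\Pic^0(Y)$. This says that $\varphi$ commutes with $t_a$ and that $L\cong t_a^*L\otimes p^*P_\beta$. The first condition gives $\varphi=t_{\zeta_1}$ for a morphism $\zeta_1:Y\to A$. The second shows that the restriction of $L$ to each fibre lies in $\wh A$. By the universal property of $\cP$ we get $L\cong(\id\times\zeta_2)^*\cP\otimes p^*M$.

This proves the formula for $\Phi$. The last assertion follows from it and from 3.1.1 a). $\Box$

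\no{5.4 Proposition.} {\it In the notation of Theorem 5.3, $h_0(\Phi)\le\log\rho(\Psi^H)$.}

\pr Put $B=\Alb(Y)$ and consider the finite morphism $j=\id\times\alb:W\to A\times B$. The morphism $\zeta$ factors through a morphism $\zeta':B\to A\times\wh A$. Put
$$\Phi'=T_{\zeta'}\circ\Psi_B\in\Aut D(A\times B).$$
By 5.2 we have $\Phi j^*\cong(\otimes p^*M)\,j^*\,\Phi'$. Using Lemma 5.1.2 b) we obtain
$$\Phi^nj^*\cong(\otimes p^*M^n)\,j^*\,\Phi'^{\,n}.$$

Choose a generator $G'$ on $A\times B$ as in 1.1, so that $G=j^*G'$ is a generator. Put $E_n=\Phi'^{\,n}G'$. By Lemma 1.2.1
$$|\Phi^n|_0=\delta(G\otimes p^*M^{-n},\,j^*E_n)\lesssim\delta(G\otimes p^*M^{-n},G)\cdot\delta(G,j^*E_n).$$
The first factor is the total dimension of the cohomology of a fixed vector bundle twisted by $p^*M^n$. So it is $O(n^{\dim W})$. By the projection formula and (\ref{gen}), the second factor is
$$\delta\bigl((j_*G^\vee)^\vee,E_n\bigr)\lesssim\delta(G',E_n)=|\Phi'^{\,n}|_0 .$$
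Hence $h_0(\Phi)\le h_0(\Phi')$. But $A\times B$ is an abelian variety. So Corollary 3.4.1 and Lemma 5.2.1 give $h_0(\Phi')=\log\rho(\Phi'^H)=\log\rho(\Psi^H)$. $\Box$

\section{The entropy formula.}

Let $X$ have finite Albanese morphism, and let $\pi:W=A\times Y\to X$ be the cover of Proposition 4.1. Denote by $\G\subset\Aut D(X)$ the subgroup of autoequivalences which have a vertical lift to $W$.

\no{6.1 Lemma.} {\it The subgroup $\G$ has finite index.}

\pr Consider the tower $W=X_r\to\dots\to X_0=X$ of 4.1 b). Let $\alpha_k\in\Pic^0(X_k)$ be the points which define it. Let $\G_k$ be the group of pairs $(\Phi,\Phi_k)$, where $\Phi_k$ is a lift of $\Phi$ to $X_k$. We show by induction that the image of $\G_k$ in $\Aut D(X)$ has finite index.

The abelian variety $R_{X_k}$ has finitely many points of a given order. So the pairs for which $f_{\Phi_k}$ fixes $(0,\alpha_k)$ form a subgroup of finite index in $\G_k$. For such a pair $\Phi_k$ lifts to $X_{k+1}$ by Theorem 4.2.1. This is the induction step. Finally, by Lemma 5.1.2 a) the pairs with $\Phi_r$ vertical form a subgroup of finite index in $\G_r$. $\Box$

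\no{6.2 Proof of Theorem 0.1.1.} Choose a vector bundle $G$ on $X$ such that $G$ and $\pi^*G$ are generators. Let $\Phi\in\G$, and let
$$\wt\Phi=(\otimes p^*M)\circ T_\zeta\circ\Psi_Y$$
be a vertical lift of $\Phi$ (5.3). Since $\pi$ is finite and \'etale, $\pi_*$ is left adjoint to $\pi^*$. Hence
\begin{equation}\label{lift}
\hom^i(\pi^*G,\wt\Phi^n\pi^*G)=\hom^i(\pi_*\pi^*G,\Phi^nG).
\end{equation}
Note that $G$ is a direct summand of $\pi_*\pi^*G$.

\no{6.2.1.} The kernel of $\wt\Phi$ is a shifted sheaf on $W\times W$. So for $n=1$ the left side of (\ref{lift}) vanishes for $i$ outside an interval of length $2\dim X$. Thus the length of $I(\Phi)$ is at most $2\dim X$ for all $\Phi\in\G$. Part b) of the theorem now follows from Lemmas 6.1 and 1.3.1.

\no{6.2.2.} Each of the four numbers in part a) is multiplied by $k$ when $\Phi$ is replaced by $\Phi^k$. By Lemma 6.1 it therefore suffices to prove a) for $\Phi\in\G$. Using Corollary 3.4.1, put
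$$\rho:=\rho(\Psi^N)=\rho(\Psi^H)=m(\Psi)^{1/2}.$$
By (\ref{lift}) and Proposition 5.4,
$$h_0(\Phi)=h_0(\wt\Phi)\le\log\rho .$$
The map $\pi^*$ is injective on rational cohomology and intertwines $\Phi^H$ with $\wt\Phi^H$. So Lemma 5.2.1 gives
$$\rho(\Phi^H)\le\rho(\wt\Phi^H)=\rho .$$

Now fix $y\in Y$, and let $i:A\to W$ be the embedding of the fibre over $y$. By 5.2,
$$\Phi\,\pi_*i_*\cong\pi_*\wt\Phi\,i_*\cong\pi_*i_*\,T_{\zeta(y)}\Psi .$$
The functor $T_{\zeta(y)}$ acts trivially on $N(A)$. Hence the map $\pi_*i_*:N(A)\to N(X)$ intertwines $\Psi^N$ with $\Phi^N$. This map is injective. Indeed, by 4.1 a) the push-forward of $\pi^*\pi_*i_*E$ to $A$ is a direct sum of $|\Gamma|$ translates of $E$, so its class in $N(A)$ is $|\Gamma|\cdot[E]$. We conclude that $\rho\le\rho(\Phi^N)$.

Together with Lemma 1.2.2, these three inequalities give
$$h_0(\Phi)=\log\rho(\Phi^N)=\log\rho(\Phi^H)=\log\rho .$$

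\no{6.2.3.} It remains to check that $m(\Phi)=m(\Psi)$. Consider the homomorphism
$$\theta:R_X\longrightarrow R_W,\qquad\theta(a,\alpha)=(a,\pi^*\alpha).$$
It has finite kernel. Its composition with the projection to $A\times\wh A$ is surjective, since $\Pic^0(X)\to\wh A$ is dual to the homomorphism $u$ of 2.1.

The map $\pi$ is $A$-equivariant, so $T_{\theta(z)}\pi^*\cong\pi^*T_z$. Composing this with $\wt\Phi$ we get
$$T_{f_{\wt\Phi}\theta(z)}\,\pi^*\Phi\cong T_{\theta f_\Phi(z)}\,\pi^*\Phi .$$
Thus the point $f_{\wt\Phi}\theta(z)-\theta f_\Phi(z)$ of $R_W$ stabilizes $\pi^*E$ for every $E$. Taking $E=\O_X$ and $E=\O_x$, we see that it lies in a fixed finite group. As $R_X$ is connected, $f_{\wt\Phi}\theta=\theta f_\Phi$.

So $H_1(R_X,\Q)$ is an $f_{\wt\Phi}$-invariant subspace of $H_1(R_W,\Q)$ which maps onto $H_1(A\times\wh A,\Q)$. By Theorem 5.3 the eigenvalues of $f_\Phi$ are those of $f_\Psi$, with the same multiplicities, together with some eigenvalues equal to $1$. Hence $m(\Phi)=m(\Psi)$, and the theorem is proved. $\Box$

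\no{6.3 Corollary.} {\it Let $X$ have finite Albanese morphism. Then $e^{h_0(\Phi)}$ is an algebraic integer for every $\Phi\in\Aut D(X)$. The function $h_0$ takes only finitely many values in any bounded interval.}

\pr The number $e^{h_0(\Phi)}$ is the spectral radius of the integral matrix $\Phi^N$. A bound on $h_0(\Phi)$ bounds all eigenvalues of $f_\Phi$. This leaves finitely many possibilities for its characteristic polynomial on $H_1(R_X,\Z)$. $\Box$

\end{document}
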